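\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\ak}{\mathfrak a}
\newcommand{\ck}{\mathfrak c}
\newcommand{\dk}{\mathfrak d}
\newcommand{\hk}{\mathfrak h}
\newcommand{\ik}{\mathfrak i}
\newcommand{\jk}{\mathfrak j}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lk}{\mathfrak l}
\newcommand{\mk}{\mathfrak m}
\newcommand{\nk}{\mathfrak n}
\newcommand{\ok}{\mathfrak o}
\newcommand{\qk}{\mathfrak q}
\newcommand{\rk}{\mathfrak r}
\newcommand{\sk}{\mathfrak s}
\newcommand{\tk}{\mathfrak t}
\newcommand{\zk}{\mathfrak z}
\newcommand{\Dk}{\mathfrak D}
\newcommand{\Mk}{\mathfrak M}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
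\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\op}{\mathbin{\overset{\perp}{\oplus}}}

\begin{document}

\title{Universal models for quadratic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadratic Lie algebras. Double extensions. Reductions. Contractions.}
\subjclass[2020]{17B05, 17B20, 17B30}

\begin{abstract}
Every complex solvable quadratic Lie algebra is a reduction of a Maxwell
algebra of polynomially bounded dimension, and a similar description holds for
all quadratic Lie algebras. The nilpotent ones are, up to a central summand,
exactly the contractions of $\ok(N)$ for large $N$. An invariant metric is
determined up to automorphism by the cohomology class of its 3-form.
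\end{abstract}

\maketitle

\section{Introduction}

Let $(\g,B)$ be a complex quadratic Lie algebra. Thus $\g$ has finite dimension
and $B$ is an \emph{invariant metric}, that is, a non-degenerate invariant
symmetric bilinear form. The 3-form of $\g$ is
\[ I(X,Y,Z):=B([X,Y],Z). \]
An isomorphism that preserves the metrics is called an \emph{i-isomorphism}.

Duong, Pinczon and Ushirobira \cite{DPU} call $\g$ \emph{singular} when $I$ is
non-zero and divisible by a linear form. They show that a solvable singular
algebra is built from a line in $\ok(N)$, and that its metric is unique up to
automorphism. Both statements fail for general solvable quadratic Lie algebras
\cite{Pel,CBR}. In this paper we find what replaces them.

Let $E$ be a quadratic vector space of dimension $N$. Its double extension by
the whole orthogonal algebra,
\[ \Mk_N=\ok(E)\oplus E\oplus\ok(E)^*, \]
is a quadratic Lie algebra of dimension $N^2$, known in physics as the
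\emph{Maxwell algebra} \cite{Sch}. If a subalgebra $\ck$ of a quadratic Lie
algebra $\kk$ contains $\ck^\perp$, then $\ck/\ck^\perp$ is a quadratic Lie
algebra. We call it a \emph{reduction} of $\kk$. The solvable singular algebras
are the reductions of $\Mk_N$ for which $\ck$ is the sum of $E\oplus\ok(E)^*$
and a line in $\ok(E)$. Allowing every $\ck$ gives much more (Proposition
\ref{struct} and Corollary \ref{solv}):

\bigskip
{\sc Theorem 1:}
{\em Let $\g$ be a quadratic Lie algebra of dimension $n$ and let $\sk$ be a
Levi subalgebra.
\begin{enumerate}
\item $\g$ is a reduction of a Maxwell algebra if, and only if, $B$ vanishes on
$\sk$. In particular this holds for every solvable $\g$. One can take $\Mk_N$
with $N\leq 2n^2+9n$.
\item If $\g$ has no simple ideal, it is a reduction of $T_B^*\sk\op\Mk_N$ for
some $N\leq 2n^2+7n$.
\end{enumerate}}
\bigskip

Here $T_B^*\sk$ is $\sk\ltimes\sk^*$, with the duality pairing plus $B|_\sk$ as
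metric. Simple ideals split off orthogonally, so (2) describes all quadratic Lie
algebras.

The known general descriptions are of another kind. Iterated double extensions
\cite{MR,FS} require a derivation of the algebra obtained at each step.
The $T^*$-extensions of \cite{Bor} and the quadratic extensions of \cite{KO}
require an arbitrary Lie algebra and a cocycle on it. In Theorem 1, the ambient
algebras form explicit series and there is a single step. In this respect it is
an analogue of Ado's theorem. Its proof does not use Ado's theorem, which is why
the bounds are polynomial. Reduction cannot be replaced by isometric embedding,
even for nilpotent $\g$ (Remark \ref{noemb}).

Next, we consider contractions, i.e. limits of the bracket and the metric
together. Olive, Rabinovici and Schwimmer \cite{ORS} obtained non-reductive
quadratic Lie algebras as contractions of reductive ones. Pelc \cite{Pel} gave
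solvable examples that their method does not produce. In the nilpotent case,
adding a center removes every obstruction (Propositions \ref{nil} and
\ref{conv}):

\bigskip
{\sc Theorem 2:}
{\em Let $\g$ be a quadratic Lie algebra of dimension $n\geq1$. Let
$N\geq(n+1)^2$ and $M=\binom N2$. Then
\[ \g\ \text{is nilpotent}\iff
\g\op\CC^{M-n}\ \text{is a contraction of }\ok(N). \]
If $\g$ is nilpotent of class $c$, such a contraction exists for every
$N>(c+2)n$.}
\bigskip

So the variety of all $n$-dimensional nilpotent quadratic Lie algebras is a
linear section of a single orbit closure. It is the intersection of
$\bigwedge^3\CC^n$ with the closure of the $\CC^*\times\OO(M)$-orbit of the
3-form of $\ok(N)$ in $\bigwedge^3\CC^M$.

The next result gives what remains true in general, and shows that Theorem 2 is
sharp in two ways (Propositions \ref{sub}, \ref{ex32} and \ref{lower}):

\bigskip
{\sc Theorem 3:}
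{\em
\begin{enumerate}
\item Every quadratic Lie algebra embeds isometrically in a contraction of a
semi-simple Lie algebra.
\item Some solvable quadratic Lie algebra of dimension $32$ is not an orthogonal
direct summand of any such contraction.
\item For some 2-step nilpotent algebras of even dimension $n$, the contraction
in (1) must have dimension at least $(1+o(1))\,n^2/24$. So for bounded class, the
bound on $N$ in Theorem 2 is optimal up to a constant factor.
\end{enumerate}}
\bigskip

Finally, we compare isomorphism and i-isomorphism. Conti, del Barco and Rossi
\cite{CBR} characterized the Lie algebras on which all invariant metrics are
equivalent. We give a complete invariant for the metrics on any Lie algebra
(Proposition \ref{torelli}):

\bigskip
{\sc Theorem 4:}
{\em Two quadratic Lie algebras $\g$ and $\g'$ are i-isomorphic if, and only if,
some Lie algebra isomorphism $\g\to\g'$ pulls the class $[I']\in H^3(\g',\CC)$
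back to $[I]\in H^3(\g,\CC)$.}
\bigskip

Two limits of these results should be stated. Theorem 1 is not a list, since
different subalgebras can have the same reduction. Also, for unbounded class we
do not know whether $N$ can be taken linear in $n$ in Theorem 2.

Theorems 1, 2 and 3(1) rest on one identity, proved in Section \ref{free}. Some
of the ideas around it come from earlier work. Nilpotent quadratic Lie algebras
are studied through invariant forms on free nilpotent ones in \cite{BCL}.
Truncated current algebras supply a grading in Zusmanovich's proof of Ado's
theorem \cite{Zus}. The effect of a grading on the class of $I$ is studied in
\cite{Cor}. Theorem 4 uses Moser's path method \cite{Mos}. The Appendix contains
short proofs of three essentially known facts.

\section{Preliminaries}

\subsection{}\label{facts}
The ground field is $\CC$. Lie algebras have finite dimension, except for free
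Lie algebras and the algebras built from them. An \emph{invariant form} is
symmetric but may be degenerate. We write $\op$ for an orthogonal direct sum of
quadratic Lie algebras, $\CC^m$ for the Abelian quadratic Lie algebra of
dimension $m$, and $\overline\g$ for $(\g,-B)$. A subspace is \emph{Lagrangian}
if it equals its orthogonal.

We use the following standard facts \cite{Bou}.
\begin{itemize}
\item[(a)] Any semi-simple subalgebra is carried into a given Levi subalgebra by
an inner automorphism. Inner automorphisms preserve invariant forms.
\item[(b)] If $\rk$ is the radical of $\hk$, then $\hk/[\hk,\rk]$ is reductive,
and $[\hk,\rk]$ acts by nilpotent operators on every finite-dimensional
$\hk$-module.
\item[(c)] If $\qk$ is a Cartan subalgebra of $\zk$, then $\zk=\qk\oplus\zk_1$
with $[\qk,\zk_1]=\zk_1$.
\end{itemize}
A simple ideal of a quadratic Lie algebra is a direct factor. Being perfect, it
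is orthogonal to its centralizer. So it is an orthogonal direct summand.

\subsection{}
Let $\ck$ be a subalgebra of a quadratic Lie algebra $\kk$ with
$\ck^\perp\subset\ck$. By invariance, $\ck^\perp$ is an ideal of $\ck$, so the
reduction $\ck/\ck^\perp$ is a quadratic Lie algebra. A reduction of a reduction
of $\kk$ is a reduction of $\kk$: take the inverse image of the second
subalgebra in the first. Reductions are also compatible with $\op$.

\begin{lem}\label{graph}
If $\kk\op\overline\g$ has a Lagrangian subalgebra $\mk$ that projects onto
$\g$, then $\g$ is i-isomorphic to a reduction of $\kk$.
\end{lem}

\begin{proof}
The space $\mk\cap\g$ is orthogonal to the projection of $\mk$ to $\g$, so it is
zero. Hence $\mk$ is the graph of a surjective homomorphism $p:\ck\to\g$, where
$\ck$ is a subalgebra of $\kk$. Since $\mk$ is isotropic, $p$ preserves the
forms. Finally, $X\in\kk$ is orthogonal to $\ck$ if, and only if,
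$(X,0)\in\mk^\perp=\mk$. So $\ck^\perp=\ker p$.
\end{proof}

\begin{lem}\label{extend}
In a quadratic Lie algebra, let $\jk$ be a Lagrangian subalgebra and let $\hk$
be an isotropic subalgebra with $[\hk,\jk]\subset\jk$. Then
$\mk=\hk+(\jk\cap\hk^\perp)$ is a Lagrangian subalgebra.
\end{lem}

\begin{proof}
Since $\hk\subset\hk^\perp$, we have $\mk^\perp=\hk^\perp\cap(\jk+\hk)=\mk$. The
subalgebra $\hk$ normalizes $\jk$ and $\hk^\perp$. Moreover
$B([\jk,\jk],\hk)=B(\jk,[\jk,\hk])=0$, so $[\jk,\jk]\subset\jk\cap\hk^\perp$.
Hence $\mk$ is a subalgebra.
\end{proof}

\subsection{}\label{double}
Let $(E,b)$ be a quadratic vector space and let $\lk$ be a subalgebra of
$\ok(E)$. The \emph{double extension} \cite{MR} is the space
$\Dk(E,\lk)=\lk\oplus E\oplus\lk^*$ with
\begin{align*}
[(A,x,\xi),(A',x',\xi')]&=\big([A,A'],\ Ax'-A'x,\
A\cdot\xi'-A'\cdot\xi+\omega(x,x')\big),\\
\langle(A,x,\xi),(A',x',\xi')\rangle&=\xi(A')+\xi'(A)+b(x,x'),
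\end{align*}
where $(A\cdot\xi)(C)=\xi([C,A])$ and $\omega(x,x')(C)=b(Cx,x')$ for $C\in\lk$.
We set $\Mk(E)=\Dk(E,\ok(E))$, and write $\Mk_N$ when $\dim E=N$.

The algebra $\Dk(E,\lk)$ is the reduction of $\Mk(E)$ defined by the subalgebra
$\lk\oplus E\oplus\ok(E)^*$. Taking $\lk=\ok(E_1)\oplus\ok(E_2)$ shows that
\begin{equation}\label{sum}
\Mk(E_1)\op\Mk(E_2)\ \text{ is a reduction of }\ \Mk(E_1\op E_2).
\end{equation}

For a Lie algebra $\ak$ with an invariant form $\beta$, we denote by
$T^*_\beta\ak$ the Lie algebra $\ak\ltimes\ak^*$ with the invariant metric
$\xi(A')+\xi'(A)+\beta(A,A')$. It contains $(\ak,\beta)$ isometrically, and
$\ak^*$ is a Lagrangian ideal.

\subsection{}
Consider the pairs formed by a Lie bracket and an invariant metric on $\CC^M$,
with the usual topology. We say that $\g$ is a \emph{contraction} of a family of
quadratic Lie algebras if it is a limit of pairs i-isomorphic to members of the
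family. This relation is transitive and compatible with $\op$. The orbits of
$\GL(M)$ on metrics are open and have continuous local sections. So one may keep
the metric fixed and take the limit of the 3-forms.

A contraction of $\ok(N)$ means a contraction of the family of non-zero
multiples of its trace form. We denote by $\Sc$ the class of contractions of
semi-simple Lie algebras with arbitrary invariant metrics.

\subsection{}\label{sigma}
Let $e$ be a unit vector orthogonal to $E$. For $x\in E$, define
$\sigma x\in\ok(E\oplus\CC e)$ by $(\sigma x)e=x$ and $(\sigma x)y=-b(x,y)e$ for
$y\in E$. Let $\kappa(A,A')=-\frac12\Tr(AA')$. Then $\ok(E\oplus\CC e)$ is the
$\kappa$-orthogonal sum of $\ok(E)$ and $\sigma E$. For $A\in\ok(E)$,
\[ [A,\sigma x]=\sigma(Ax),\qquad [\sigma x,\sigma y]\in\ok(E),\qquad
\kappa(\sigma x,\sigma y)=b(x,y). \]

\section{Free Lie algebras and Maxwell algebras}\label{free}

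\subsection{}
Let $\lk$ be a Lie algebra and let $V$ be an $\lk$-module. Denote by
$F(V)=\bigoplus_{j\geq1}F_j$ the free Lie algebra on $V$. We grade
\[ \gh=\lk\ltimes F(V) \]
by $\gh_0=\lk$ and $\gh_j=F_j$ for $j\geq1$. A homomorphism defined on $\gh$ is
the same as a homomorphism on $\lk$ together with an $\lk$-equivariant linear
map on $V$.

\begin{prop}\label{key}
Let $(E,b)$ be a quadratic Lie algebra and let $\varphi:\gh\to E$ be a
homomorphism. Form $\Mk(E)$ from the underlying quadratic vector space. Then
there is a homomorphism $\rho:\gh\to\Mk(E)$, whose $\ok(E)$-component is
$\ad\circ\,\varphi$, such that
\[ \langle\rho u,\rho w\rangle=\binom{i+j}{2}\,b(\varphi u,\varphi w),
\qquad u\in\gh_i,\ w\in\gh_j. \]
\end{prop}

\begin{proof}
Set
\[ \rho h=(\ad\varphi h,0,0)\ \ (h\in\lk),\qquad
\rho v=(\ad\varphi v,\varphi v,0)\ \ (v\in V). \]
The second map is $\lk$-equivariant, so these formulas define a homomorphism. We
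claim that for $w\in\gh_j$,
\begin{equation}\label{claim}
\rho w=(\ad\varphi w,\ j\varphi w,\ \xi_w),\quad\text{with}\quad
\xi_w(\ad y)=\binom j2\,b(y,\varphi w)\ \ \forall\,y\in E.
\end{equation}
This is clear for $j=0,1$. Assume it for some $j\geq1$. The space $F_{j+1}$ is
spanned by the elements $[v,w]$ with $v\in V$ and $w\in F_j$. Put $p=\varphi v$
and $q=\varphi w$. By (\ref{double}),
\[ \rho[v,w]=\big(\ad[p,q],\ (j+1)[p,q],\
(\ad p)\cdot\xi_w+j\,\omega(p,q)\big). \]
The value of the last component at $\ad y$ is
\[ \xi_w(\ad[y,p])+j\,b([y,p],q)=\binom{j+1}2\,b(y,[p,q]). \]
This proves \eqref{claim}. It follows that
\[ \langle\rho u,\rho w\rangle=
\left(\binom i2+\binom j2+ij\right)b(\varphi u,\varphi w), \]
and the factor equals $\binom{i+j}2$.
\end{proof}

\subsection{}
We now remove the binomial factor. Let $(\g,B)$ be a quadratic Lie algebra and
let $m\geq2$. On $E_m=\g\otimes\CC[z]/(z^{m+1})$, define
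\[ b(Xz^i,Yz^j)=
\begin{cases}
\binom{i+j}2^{-1}B(X,Y)&\text{if }2\leq i+j\leq m,\\
0&\text{otherwise.}
\end{cases} \]
This form is invariant. It is non-degenerate because the coefficient for $i+j=m$
is non-zero.

\begin{cor}\label{trunc}
Let $\pi:\gh\to\g$ be a homomorphism with $\pi(F_m)=0$, and let
$E=E_m\op\CC^k$ with $k\geq0$. Then there is a homomorphism $\rho:\gh\to\Mk(E)$
such that, for $u\in\gh_i$ and $w\in\gh_j$,
\[ \langle\rho u,\rho w\rangle=
\begin{cases}
B(\pi u,\pi w)&\text{if }i+j\geq2,\\
0&\text{if }i+j\leq1.
\end{cases} \]
The $\ok(E)$-component of $\rho u$ is $\ad(\pi(u)z^i)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{key} to the homomorphism $\varphi u=\pi(u)z^i$. It
remains to check that $B(\pi u,\pi w)=0$ when $i+j>m$. Note that $\pi(F_l)=0$
for all $l\geq m$. This settles the cases $i=0$ and $j=0$. If $i,j\geq1$, then by
invariance $B(\pi u,\pi w)$ is a sum of terms $B(\pi v,\pi w')$ with $v\in V$ and
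$w'\in F_{i+j-1}$. These terms vanish.
\end{proof}

\section{Quadratic Lie algebras as reductions}

\subsection{}
Corollary \ref{trunc} accounts for the part of $B$ of degree at least 2. The
next Lemma lets us handle degrees 0 and 1.

\begin{lem}\label{decomp}
Let $\g$ be a quadratic Lie algebra with Levi subalgebra $\sk$. There is a
decomposition $\g=\sk\oplus\qk\oplus V$ such that:
\begin{enumerate}
\item $\qk$ is a nilpotent subalgebra and $[\sk,\qk]=0$;
\item $V$ is stable under $\sk\oplus\qk$ and lies in a nilpotent ideal;
\item $B(\qk,\sk\oplus V)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rk$ be the radical and let $\zk$ be the centralizer of $\sk$ in $\rk$. Then
$\rk=\zk\oplus[\sk,\rk]$. Write $\zk=\qk\oplus\zk_1$ as in (\ref{facts})(c), and
put $V=\zk_1\oplus[\sk,\rk]$. This space is stable under $\sk\oplus\qk$. It lies
in $[\g,\rk]$, which is nilpotent by (\ref{facts})(b).

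Since $[\sk,\qk]=0$, the space $\qk$ is orthogonal to
$[\sk,\g]=\sk\oplus[\sk,\rk]$. For large $l$ we have $(\ad\qk)^l\qk=0$ and
$(\ad\qk)^l\zk_1=\zk_1$. So $\qk$ is orthogonal to $\zk_1$ as well.
\end{proof}

\begin{prop}\label{struct}
Let $\g$ be a quadratic Lie algebra of dimension $n\geq1$ with no simple ideal,
and let $\sk$ be a Levi subalgebra. Then $\g$ is a reduction of
$T_B^*\sk\op\Mk_N$ for some $N$ with $3\leq N\leq2n^2+7n$.
\end{prop}

\begin{proof}
We build an isotropic subalgebra, enlarge it by Lemma \ref{extend}, and apply
Lemma \ref{graph}.

Decompose $\g$ as in Lemma \ref{decomp}. Put
\[ \lk=\sk\oplus F(\qk),\qquad\gh=\lk\ltimes F(V), \]
where $\lk$ acts on $V$ through the natural map $\lk\to\sk\oplus\qk$. The natural
homomorphism $\pi:\gh\to\g$ is onto. Let $m$ be the odd integer with
$n+1\leq m\leq n+2$, and let $E=E_m$. In a nilpotent subalgebra of $\g$, all
brackets of length $m$ vanish.

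By Lemma \ref{A1}, $\g$ has an isotropic ideal $J$ such that $\ak=J^\perp/J$ is
Abelian. Write $\overline X$ for the class in $\ak$ of $X\in J^\perp$. Write
$A_Y\in\ok(\ak)$ for the action of $Y\in\g$.

\smallskip
\emph{Step 1.} We define four homomorphisms on $\gh$.
\begin{itemize}
\item $\rho_0:\gh\to T_B^*\sk$ is the identity on $\sk$, is zero on $F(\qk)$,
and sends $v\in V$ to $B(v,\cdot)|_\sk\in\sk^*$. This map on $V$ is
$\lk$-equivariant, because $B$ is invariant and $[\qk,\sk]=0$.
\item $\rho_1:\gh\to\Mk(E)$ is the projection $\gh\to F(\qk)$, followed by the
map of Corollary \ref{trunc} for $F(\qk)\to\g$ (with zero part of degree 0).
\item $\rho_2:\gh\to\Mk(E)$ is the map of Corollary \ref{trunc} for $\pi$.
\item $\rho_3:\gh\to\Mk(\ak)$ sends $u$ to $(A_{\pi u},0,0)$.
\end{itemize}
Decompose $\pi^*B$ according to the total degree in $\gh$. By Lemma
\ref{decomp}(3), its part of degree 0 is the sum of its restrictions to $\sk$
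and to $F(\qk)$, and its part of degree 1 pairs only $\sk$ with $V$.

The pull-back of the metric by $\rho_0$ is the part on $\sk$ plus the part of
degree 1. The pull-back by $\rho_1$ is the part on $F(\qk)$. The pull-back by
$\rho_2$ is the part of degree at least 2, and the pull-back by $\rho_3$ is zero.
These four forms add up to $\pi^*B$. Therefore the image $\hk$ of
$(\rho_0,\rho_1,\rho_2,\rho_3,\pi)$ is an isotropic subalgebra of
\[ \dk=\kk\op\overline\g,\qquad
\kk=T_B^*\sk\op\Mk(E)\op\Mk(E)\op\Mk(\ak). \]
It projects onto $\g$.

\smallskip
\emph{Step 2.} We find a Lagrangian subalgebra of $\dk$ normalized by $\hk$.

In $T_B^*\sk$, take the ideal $\sk^*$.

Since $m$ is odd, $L=z^{(m+1)/2}E$ is a Lagrangian ideal of $E$. So
$L\oplus\ok(E)^*$ is a Lagrangian subalgebra of $\Mk(E)$. It is normalized by
every $(A,x,\xi)$ with $AL\subset L$, hence by the images of $\rho_1$ and
$\rho_2$.

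In $\Mk(\ak)\op\overline\g$, take
\[ \ik=\{((0,\overline X,\xi),X)\mid X\in J^\perp,\ \xi\in\ok(\ak)^*\}. \]
This space is isotropic. It has half the total dimension, because
$\dim\ak+n=2\dim J^\perp$. It is a subalgebra, because
$[J^\perp,J^\perp]\subset J$. It is normalized by the elements $((A_Y,0,0),Y)$,
because $A_Y\overline X=\overline{[Y,X]}$.

The sum of $\sk^*$, two copies of $L\oplus\ok(E)^*$, and $\ik$ is the required
subalgebra.

\smallskip
\emph{Step 3.} By Lemma \ref{extend}, $\hk$ lies in a Lagrangian subalgebra of
$\dk$. By Lemma \ref{graph}, $\g$ is a reduction of $\kk$. By \eqref{sum}, it is
a reduction of $T_B^*\sk\op\Mk_N$, where
\[ N=2\dim E+\dim\ak\leq2n(n+3)+n. \qedhere \]
\end{proof}

\subsection{}
We deduce the first part of Theorem 1.

\begin{cor}\label{solv}
A quadratic Lie algebra $\g$ of dimension $n$ is a reduction of a Maxwell
algebra if, and only if, $B$ vanishes on a Levi subalgebra $\sk$. In this case
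one can take $\Mk_N$ with $N\leq2n^2+9n$.
\end{cor}

\begin{proof}
Assume $B|_\sk=0$. A simple ideal would be non-degenerate and contained in
$\sk$, so there is none. Thus $\g$ is a reduction of $T_0^*\sk\op\Mk_N$ with
$N\leq2n^2+7n$.

Let $W$ be a copy of the adjoint module of $\sk$, and let $E'=W\oplus W^*$ with
the duality pairing. The subalgebra $\sk\oplus W\oplus\sk^*$ of $\Dk(E',\sk)$ has
orthogonal $W$ and reduction $T_0^*\sk$. So $T_0^*\sk$ is a reduction of
$\Mk(E')$. Since $\dim E'\leq2n$, we conclude by \eqref{sum}.

Conversely, let $\g=\ck/\ck^\perp$ with $\ck\subset\Mk(E)$. A Levi subalgebra of
$\ck$ maps onto a Levi subalgebra of $\g$. By (\ref{facts})(a), it is conjugate
in $\Mk(E)$ to a subalgebra of $\ok(E)$. Hence it is isotropic.
\end{proof}

\section{The nilpotent case}

\subsection{}
We begin with two Lemmas on contractions.

\begin{lem}\label{redcon}
Let $\g$ be a reduction of a nilpotent quadratic Lie algebra $\kk$. Then
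$\g\op\CC^{\dim\kk-\dim\g}$ is a contraction of $\kk$.
\end{lem}

\begin{proof}
Write $\g=\ck/\ck^\perp$ and use induction on the codimension of $\ck$. Assume
$\ck\neq\kk$. Since $\kk$ is nilpotent, $\ck$ lies in a hyperplane $\ck'$ that
contains $[\kk,\kk]$. The line $\ck'^\perp=\CC X_0$ is central. It is isotropic
because it lies in $\ck^\perp$.

Choose an isotropic vector $Y_0$ with $B(X_0,Y_0)=1$, and let $Q$ be the
orthogonal of $\CC X_0\oplus\CC Y_0$. Pull the 3-form of $\kk$ back by the
isometry
\[ X_0\mapsto\ep^{-1}X_0,\qquad Y_0\mapsto\ep Y_0,\qquad\Id\ \text{on }Q. \]
Since $X_0$ is central, the pull-back tends to $I|_Q$ as $\ep\to0$. Hence
$\kk'\op\CC^2$ is a contraction of $\kk$, where $\kk'=\ck'/\CC X_0$. Now $\kk'$
is nilpotent, and $\g$ is its reduction by $\ck/\CC X_0$. So the induction
hypothesis applies.
\end{proof}

Let $\dim E\geq3$ and let $\ok(E)=\nk\oplus\tk\oplus\nk^-$ be a triangular
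decomposition. The algebra $\nk$ acts nilpotently on $\nk$, $E$ and $\nk^*$. So
$\Dk(E,\nk)$ is nilpotent by Engel's theorem.

\begin{lem}\label{Ucon}
The algebra $\Dk(E,\nk)\op\CC^{\dim\tk}$ is a contraction of
$\ok(E\oplus\CC e)$.
\end{lem}

\begin{proof}
Use the notation of (\ref{sigma}), and identify $\nk^-$ with $\nk^*$ through
$\kappa$. Give $\nk$, $\tk$, $\sigma E$, $\nk^-$ the weights $0$, $1$, $1$, $2$.
Let $P_\ep$ multiply a vector of weight $w$ by $\ep^w$.

Equip $\ok(E\oplus\CC e)$ with the metric $\ep^{-2}\kappa$ and pull everything
back by $P_\ep$. The metric becomes $\kappa$. On three vectors of total weight
$w$, the 3-form becomes $\ep^{w-2}\kappa([\cdot,\cdot],\cdot)$.

The form $\kappa([\cdot,\cdot],\cdot)$ vanishes on triples of the types
\[ (\nk,\nk,\nk),\quad(\nk,\nk,\tk),\quad(\nk,\nk,\sigma E),\quad
(\nk,\tk,\tk),\quad(\nk,\tk,\sigma E). \]
The only other types with $w\leq2$ are $(\nk,\nk,\nk^-)$ and
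$(\nk,\sigma E,\sigma E)$, and both have $w=2$. So the limit as $\ep\to0$ exists.
Its components are $\xi([A,A'])$ and $b(Ax,y)$, for $A,A'\in\nk$,
$\xi\in\nk^*$ and $x,y\in E$. This is the 3-form of $\Dk(E,\nk)\op\tk$ with
$\tk$ central.
\end{proof}

\subsection{}
We can now prove Theorem 2.

\begin{prop}\label{nil}
Let $\g$ be a nilpotent quadratic Lie algebra of dimension $n\geq1$ and class
$c\geq1$. Let $N>(c+2)n$ and $\dim E=N-1$. Then:
\begin{enumerate}
\item $\g$ is a reduction of $\Dk(E,\nk)$ or of $\Dk(E,\nk)\op\CC$;
\item $\g\op\CC^{\binom N2-n}$ is a contraction of $\ok(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $m=c+1$, so that $\dim E_m=(c+2)n$. We may assume $E=E_m\op\CC^k$. Apply
Corollary \ref{trunc} with $\lk=0$, $V=\g$ and the natural map
$\pi:F(\g)\to\g$. We obtain $\rho:F(\g)\to\Mk(E)$ that pulls the metric back to
$\pi^*B$.

The $\ok(E)$-components of the image of $\rho$ lie in $\ad(zE_m)$, which is a Lie
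algebra of nilpotent operators. So we can choose the triangular decomposition
with these components in $\nk$. Compose $\rho$ with the quotient map
\[ \nk\oplus E\oplus\ok(E)^*\longrightarrow\Dk(E,\nk), \]
which preserves the forms, and call the result $\rho'$.

Let $\kk=\Dk(E,\nk)\op\CC^\delta$, where $\delta\in\{0,1\}$ is chosen so that
$\dim\kk+n$ is even. The image of $(\rho',\pi)$ is an isotropic subalgebra of the
nilpotent algebra $\kk\op\overline\g$, and it projects onto $\g$. By Lemma
\ref{A2}, it lies in a Lagrangian subalgebra. Lemma \ref{graph} now gives (1).

Since $\dim\tk\geq1\geq\delta$, Lemmas \ref{redcon} and \ref{Ucon} give (2).
\end{proof}

We always have $c\leq n$. So Proposition \ref{nil} applies to every
$N\geq(n+1)^2$. Such an $N$ also satisfies the hypothesis of the converse:

\begin{prop}\label{conv}
Let $\dim\g=n$ and $N>n+2$. If $\g\op\CC^{\binom N2-n}$ is a contraction of
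$\ok(N)$, then $\g$ is nilpotent.
\end{prop}

\begin{proof}
Let $X\in\ok(N)$ have eigenvalues $\mu_1,\dots,\mu_N$. Order them so that
$|\mu_1|$ is maximal and $\mu_2=-\mu_1$. The eigenvalues of $\ad X$ are the sums
$\mu_i+\mu_j$ with $i<j$, and their moduli are at most $2|\mu_1|$. For each
$j\geq3$, one of $\mu_1+\mu_j$ and $\mu_2+\mu_j$ has modulus at least $|\mu_1|$.

So at least $N-2$ eigenvalues of $\ad X$ have modulus at least half the spectral
radius. This property passes to limits. Hence, in a contraction of $\ok(N)$, an
operator $\ad X$ that is not nilpotent has rank at least $N-2$. In
$\g\op\CC^{\binom N2-n}$, these ranks are at most $n<N-2$. We conclude by Engel's
theorem.
\end{proof}

\section{The general case}

\subsection{}
Without nilpotency, a reduction of $\kk$ need not give a contraction of $\kk$.
It still gives a subalgebra of a contraction of $T^*_B\kk$.

\begin{prop}\label{sub}
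Every quadratic Lie algebra $\g$ embeds isometrically in a member of $\Sc$.
\end{prop}

\begin{proof}
Split off the simple ideals of $\g$. By Proposition \ref{struct} and Lemma
\ref{A3}, $\g$ is a reduction $\ck/\ck^\perp$ of some $(\kk,B)\in\Sc$. Let $\hk$
be a subalgebra of $\ck$ of least dimension that maps onto $\g$. Let $\rk$ be the
kernel of $\hk\to\g$. Then $B(\rk,\hk)=0$.

By (\ref{facts})(b), the quotient of $\hk$ by
$[\hk,\operatorname{rad}\hk]$ is reductive. So the image of $\rk$ in it has a
complementary ideal. The inverse image of that ideal maps onto $\g$, hence equals
$\hk$ by minimality. Therefore $\rk\subset[\hk,\operatorname{rad}\hk]$. By
(\ref{facts})(b) and Engel's theorem, $(\ad\rk)^\nu\kk=0$ for some $\nu\geq1$.

Let $R=\CC[\ep]$. Inside $\kk\otimes\CC[\ep,\ep^{-1}]$, put
\[ \Lambda_1=R\,\hk+\sum_{j\geq1}\ep^{-j}R\,(\ad\rk)^{j-1}\rk,\qquad
\Lambda_2=\sum_{j\geq0}\ep^{2\nu-j}R\,(\ad\rk)^j\kk. \]
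The module $\Lambda_1$ is the $R$-subalgebra generated by $\hk$ and
$\ep^{-1}\rk$. These generators normalize $\Lambda_2$. Moreover
\[ \Lambda_1\subset\ep^{-\nu}R\,\kk,\qquad
\ep^{2\nu}R\,\kk\subset\Lambda_2\subset\ep^{\nu}R\,\kk. \]
It follows that $\Lambda=\Lambda_1+\Lambda_2$ is a Lie algebra over $R$, free of
rank $\dim\kk$. These inclusions and the equality $B(\rk,\hk)=0$ also show that
$B(\Lambda,\Lambda)\subset R$.

The fibre of $\Lambda$ at any $\ep\neq0$ is $(\kk,B)$. The fibre at $0$ is a Lie
algebra $\kk_0$ with an invariant form $\beta$, possibly degenerate. The map
$\hk\to\kk_0$ preserves the forms and kills $\rk\subset\ep\Lambda$. So it induces
an isometric homomorphism $\g\to\kk_0$, which is injective since the metric of
$\g$ is non-degenerate.

Thus $\g$ embeds isometrically in $T^*_\beta\kk_0$. Applying the construction
$T^*$ to all the fibres shows that $T^*_\beta\kk_0$ is a contraction of
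$T_B^*\kk$. The latter is in $\Sc$ by Lemma \ref{A3}.
\end{proof}

\subsection{}
For a vector space $W$ and $\theta\in\bigwedge^3W^*$, let
$\nk_\theta=W\oplus W^*$ with the duality pairing. Define
$[X,Y]=\theta(X,Y,\cdot)$ for $X,Y\in W$, and let $W^*$ be central. This is a
nilpotent quadratic Lie algebra of class at most 2, and its 3-form is $\theta$.

\begin{prop}\label{ex32}
There is a solvable quadratic Lie algebra $\g$ of dimension $32$ such that
$\g\op\g'\notin\Sc$ for every quadratic Lie algebra $\g'$.
\end{prop}

\begin{proof}
Let $W=W_1\oplus W_2\oplus W_3$ with $\dim W_i=5$, and let
$\theta\in W_1^*\otimes W_2^*\otimes W_3^*$. Let $C$ act on $W_1,W_2,W_3$ by
$1,2,-3$, and on their duals by the opposite scalars. Then $C$ is a
skew-symmetric derivation of $\nk_\theta$.

Let $\g_\theta=\CC Y_0\oplus\nk_\theta\oplus\CC X_0$ be the double extension of
$\nk_\theta$ by $C$ \cite{MR}. It is solvable, of dimension 32. In
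$\g_\theta\op\g'$, the generalized eigenspaces of $\ad Y_0$ for $1,2,-3$ are
$W_1,W_2,W_3$. The 3-form restricts to $\theta$ on their product.

Assume that $\g_\theta\op\g'$ is a limit of semi-simple structures $\sk_l$ on the
same vector space, with 3-forms $I_l$. Let $P_i^l$ be the spectral projectors of
$\ad Y_0$ in $\sk_l$, for small discs around $1$, $2$ and $-3$. They converge to
the spectral projectors onto the $W_i$. So the tensors
\[ \theta_l=I_l(P_1^l\,\cdot,P_2^l\,\cdot,P_3^l\,\cdot)
\in W_1^*\otimes W_2^*\otimes W_3^* \]
converge to $\theta$. For large $l$, the map $P_i^l$ is a bijection from $W_i$
onto its whole image.

Choose a Cartan subalgebra of $\sk_l$ that contains the semi-simple part of
$Y_0$. The image of $P_i^l$ has a basis of root vectors. The form $I_l$ vanishes
on three root vectors unless their roots add up to zero, and root spaces have
dimension one. Hence, in suitable bases, $\theta_l$ has at most $25$ non-zero
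entries.

Therefore $\theta$ lies in the Zariski closure of a finite union of sets
$\GL(5)^3\cdot S$, where $S$ is a coordinate subspace of dimension $25$. This
closure does not depend on $\g'$, and its dimension is at most
$75+25<125$. Any $\theta$ outside it gives the required algebra.
\end{proof}

\begin{prop}\label{lower}
Let $\dim W=p$. Assume that every $\nk_\theta$ embeds isometrically in a member
of $\Sc$ of dimension at most $M$. Then $(p+1)M\geq\binom p3$.
\end{prop}

\begin{proof}
By hypothesis, every $\theta\in\bigwedge^3W^*$ is a limit of pull-backs of
3-forms of semi-simple quadratic Lie algebras $\sk$, with $\dim\sk\leq M$, under
linear maps $W\to\sk$. There are finitely many such Lie algebras $\sk$. For each
of them, the metric depends on at most $M$ parameters and the linear map on at
most $pM$. So $\binom p3\leq M+pM$.
\end{proof}

With $n=2p$, this gives $M\geq(1+o(1))\,n^2/24$, and Theorem 3 is proved. In
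particular, for large $n$, the central summand in Theorem 2 cannot be omitted.

\section{Isomorphism and i-isomorphism}

\subsection{}
For a bilinear form $\gamma$ on a Lie algebra $\g$, set
\[ \partial\gamma(X,Y,Z)=\gamma([X,Y],Z)-\gamma(X,[Y,Z])+\gamma(Y,[X,Z]). \]
The following identities underlie an exact sequence of Neeb and Wagemann
\cite{NW}. We denote by $d$ the Chevalley--Eilenberg differential.

\begin{lem}\label{cocycle}\hfill
\begin{enumerate}
\item If $\beta$ is an invariant form, then
$\partial\beta=-\beta([\cdot,\cdot],\cdot)$.
\item If $\Omega$ is skew-symmetric, then $\partial\Omega=-d\Omega$.
\item If $B$ is an invariant metric and $\gamma=B(D\cdot,\cdot)$, then
$\partial\gamma=0$ if, and only if, $D$ is a derivation.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the first two terms of $\partial\beta$ cancel, and the third is
$-\beta([X,Y],Z)$. In (2), $\partial\Omega$ is the cyclic sum of
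$\Omega([X,Y],Z)$. In (3), invariance gives
\[ \partial\gamma(X,Y,Z)=B(D[X,Y]-[DX,Y]-[X,DY],Z). \qedhere \]
\end{proof}

\begin{prop}\label{torelli}
Let $B_0$ and $B_1$ be invariant metrics on $\g$ whose 3-forms are cohomologous.
Then some automorphism $A$ of $\g$ satisfies $B_1(A\cdot,A\cdot)=B_0$.
\end{prop}

\begin{proof}
Let $\beta=B_1-B_0$ and write $\beta([\cdot,\cdot],\cdot)=d\Omega$. Put
$\gamma=\frac12(\beta-\Omega)$. By Lemma \ref{cocycle}, $\partial\gamma=0$.

The form $B_t=B_0+t\beta$ is degenerate for only finitely many $t\in\CC$. Choose
a smooth path $t(\tau)$, $0\leq\tau\leq1$, from $0$ to $1$ that avoids these
values. Define $D_t$ by $B_t(D_t\cdot,\cdot)=\gamma$. By Lemma \ref{cocycle},
$D_t$ is a derivation. Moreover
\[ B_t(D_tX,Y)+B_t(X,D_tY)=\beta(X,Y). \]
Solve the linear equation $A'(\tau)=-t'(\tau)D_{t(\tau)}A(\tau)$ with
$A(0)=\Id$. Its coefficients are derivations, so $A(\tau)\in\Aut(\g)$. The
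derivative of $B_{t(\tau)}(A(\tau)X,A(\tau)Y)$ is zero. Hence $A(1)$ is the
required automorphism.
\end{proof}

To obtain Theorem 4, transport the metric of $\g'$ to $\g$ by the given
isomorphism and apply Proposition \ref{torelli}. The converse implication is
clear.

\subsection{}
We end with two remarks. Let $\Delta$ act on $\Dk(E,\lk)$ by $0$, $\frac12$, $1$
on $\lk$, $E$, $\lk^*$. It is a derivation, and the symmetric part of
$\langle\Delta\cdot,\cdot\rangle$ is half the metric. By Lemma \ref{cocycle}, the
3-form of $\Dk(E,\lk)$ is exact.

\begin{rem}\label{noemb}
Suppose that $\g$ embeds isometrically in a Maxwell algebra. Define $D$ on $\g$
by $B(DX,Y)=\langle\Delta X,Y\rangle$. By Lemma \ref{cocycle}, $D$ is a
derivation. Since $D+D^*=\Id$, its trace is $\frac12\dim\g$.

In \cite{CBR} there is a 12-dimensional nilpotent quadratic Lie algebra all of
whose derivations are nilpotent. It is a reduction of a Maxwell algebra, but it
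embeds isometrically in none.
\end{rem}

\begin{rem}
The two invariance theorems of \cite{DPU} can now be recovered quickly. Any
other invariant metric on $\g$ has the form $B(\Phi\cdot,\cdot)$, where $\Phi$ is
symmetric, invertible and commutes with $\ad\g$. Let $\Psi$ be a cube root of
$\Phi$ that is a polynomial in $\Phi$. The new 3-form is
$I(\Psi\cdot,\Psi\cdot,\Psi\cdot)$. So the whole $\GL(\g)$-orbit of $I$ depends
only on the Lie algebra, and so does the dup-number of \cite{DPU}.

In particular, a solvable singular algebra is singular for every invariant
metric. For each metric it is then of the form $\Dk(E,\CC C)$
\cite[Theorem 2]{DPU}, so its 3-form is exact. By Proposition \ref{torelli}, all
its metrics are equivalent.
\end{rem}

\section{Appendix}

The facts below are essentially known. Compare \cite{KO} for the first,
\cite{Bor} for the second and \cite{ORS} for the third.

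\begin{lem}\label{A1}
A quadratic Lie algebra $\g$ with no simple ideal has an isotropic ideal $J$ such
that $J^\perp/J$ is Abelian.
\end{lem}

\begin{proof}
Take $J$ maximal among isotropic ideals. The $\g$-module $J^\perp/J$ has no
non-zero isotropic submodule. So all its submodules are non-degenerate, and it
is a direct sum of irreducible ones. Each summand $W$ is a minimal ideal of
$\g/J$, hence is Abelian or simple.

Suppose that $W$ is simple. By invariance, $[J,J^\perp]=0$. So the inverse image
of $W$ in $\g$ is an ideal and a central extension of $W$. Its derived algebra is
a simple ideal of $\g$, a contradiction.
\end{proof}

\begin{lem}\label{A2}
In a nilpotent quadratic Lie algebra of even dimension, every isotropic
subalgebra lies in a Lagrangian subalgebra.
\end{lem}

\begin{proof}
Let $\mk$ be maximal among isotropic subalgebras, and assume that
$W=\mk^\perp/\mk$ is non-zero. Then $\dim W\geq2$, and $\mk$ acts on $W$ by
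nilpotent skew-symmetric operators. The space of vectors killed by $\mk$ is
$(\mk W)^\perp$.

If $\mk W=0$, take any non-zero isotropic vector of $W$. Otherwise, by Engel's
theorem, take a non-zero vector of $\mk W$ killed by $\mk$; it is isotropic. In
both cases, a lift $v$ of this vector gives an isotropic subalgebra
$\mk\oplus\CC v$. This contradicts maximality.
\end{proof}

\begin{lem}\label{A3}
The class $\Sc$ contains:
\begin{enumerate}
\item $T_B^*\kk$, for every $(\kk,B)\in\Sc$;
\item $T_\beta^*\sk$, for every semi-simple $\sk$ and every invariant form
$\beta$;
\item $\Mk_N$, for every $N\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}\hfill
\begin{enumerate}
\item Equip $\kk\otimes\CC[z]/(z^2-\ep z)$ with the form obtained from $B$ and
the functional $a_0+a_1z\mapsto a_0+a_1$. For $\ep=0$, this is $T_B^*\kk$. For
$\ep\neq0,1$, it is $(\kk,\ep^{-1}B)\op(\kk,(1-\ep^{-1})B)$, which is in $\Sc$.

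\item The form $\beta$ is a limit of invariant metrics, so (1) applies.

\item With the notation of (\ref{sigma}), consider the subalgebra
\[ \ok(E)\oplus z\,\sigma E\oplus z^2\ok(E)\ \subset\
\ok(E\oplus\CC e)\otimes\CC[z]/(z^3-\ep z). \]
Equip it with the coefficient of $z^2$ in $\kappa$. For $\ep=0$, it is $\Mk(E)$.
For small $\ep\neq0$, the form is still non-degenerate. Evaluation at $z=0$ and
$z=\sqrt\ep$ then identifies the algebra with
$\ok(E)\oplus\ok(E\oplus\CC e)$, which is semi-simple.\qedhere
\end{enumerate}
\end{proof}

\end{document}
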